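\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Collapse and revival of $n$-photon squeezed coherent states at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We derive a closed formula for the collapse and all the revivals in the resonant Jaynes-Cummings model when the field starts in an $n$-photon squeezed coherent state with a large displacement $b$. Its error is $O(1/b)$ uniformly for all times, and this order is sharp. A refined formula has error $O(1/b^2)$, holds for any smooth displaced state, and also covers optimal number squeezing. We then determine the effect of the $n$ extra photons exactly. As $b\to\infty$, the largest difference between the atomic signals of two states tends to the total variation distance between their quadrature distributions. On times bounded by any power of $b$ the limit is strictly smaller. For one extra photon the two limits are $\sqrt{2/(\pi e)}$ and $1/e$, respectively, for every fixed squeezing.
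\end{abstract}

\maketitle

\section{Introduction}

In the Jaynes-Cummings model (JCM) \cite{JC63}, the Rabi oscillations of an atom driven by one quantized mode collapse and later revive \cite{ENS80}, as is seen in experiments with Rydberg atoms \cite{AGS19}. Alexanian \cite{A22} took for the initial field the $n$-photon squeezed coherent states, which are the displaced and squeezed number states of Refs.~\cite{KOK,N97}. His plots show that $n=2$ or $3$ gives a signal quite unlike that of $n=0$, even for a field of a hundred photons. They leave open whether the difference survives as the photon number grows, and how large it is.

The analytical theory is most complete for the coherent state. It includes the saddle-point formulas of Refs.~\cite{ENS80,P24} and the rigorous number-theoretic approximations of Karatsuba and Karatsuba \cite{KK}. For general fields, Fleischhauer and Schleich \cite{FS93} used Poisson summation to assign one integral to each revival and evaluated it by stationary phase. Pimenta and James \cite{PJ16} showed that successive revivals are related by free wave-packet dispersion. Multiple-peaked revivals of squeezed fields and of displaced number states were studied in Refs.~\cite{SRVC89,EO09}. Most recently, Coleman \emph{et al.} \cite{CMAT26} gave the Laguerre collapse envelope of displaced number states, within an approximation that contains no revivals. We know of no earlier formula for these states with an error bound valid at all times, and of no determination of the size of the effect seen in Ref.~\cite{A22}. We supply both.

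The plan is as follows. Sec.~II writes the initial field as a displaced state. Sec.~III approximates its photon distribution, with a bound on the total error. Sec.~IV turns this into a formula for the atomic signal at all times, Eqs.~(\ref{main2}) and (\ref{main1}). Sec.~V evaluates the formula in closed form, Eqs.~(\ref{closed}) and (\ref{opt}), and finds the exact effect of the extra photons, Eqs.~(\ref{tv}) and (\ref{poly}). Sec.~VI is a summary.

\section{$n$-photon states as displaced states}

Let $\hat D(\alpha)=\exp(\alpha\hat a^\dag-\alpha^*\hat a)$ and $\hat S(\zeta)=\exp[(\zeta^*\hat a^2-\zeta\hat a^{\dag2})/2]$, with $\zeta=re^{i\varphi}$. The $n$-photon squeezed coherent state is
\begin{equation}
|\zeta,\alpha,n\rangle=\hat S(\zeta)\hat D(\alpha)|n\rangle=\hat D(\beta)\hat S(\zeta)|n\rangle,\qquad
\beta=\alpha\cosh r-\alpha^*e^{i\varphi}\sinh r .
\end{equation}
Only its photon distribution will matter. A phase rotation therefore reduces it to $\hat D(b)\hat S(re^{i\vartheta})|n\rangle$, where $b=|\beta|$ and $\vartheta=\varphi-2\arg\beta$.

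We use the representation $\hat a=x+\partial/2$, $\partial=d/dx$, and treat more generally any state $\hat D(b)|f\rangle$ whose wave function $f(x)$ is a normalized Schwartz function. Its quadrature distribution before the displacement is $\rho=|f|^2$. Let $M,\xi,\eta\ge1$ be numbers such that, in the $L^2$ norm,
\begin{equation}\label{scales}
\|x^j\partial^l f\|\le M\xi^j\eta^l\qquad(j+l\le6).
\end{equation}
Throughout we assume $b\ge\max(10,\xi,\eta)$. The errors will be measured by
\begin{equation}\label{eps}
\epsilon_1=\frac{\eta^3}{b}+\frac{\xi^2\eta^2}{b^2},\qquad
\epsilon_2=\frac{\xi\eta^2(\xi+\eta)}{b^2}+\frac{\eta^5}{b^3}\le2\epsilon_1 .
\end{equation}
Constants $C$, and those implied by $O(\cdot)$, depend only on $M$. The exception is when we call states or parameters \emph{fixed}, in which case the constants may depend on them. No constant ever depends on $b$ or on the time.

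For $|f\rangle=\hat S(re^{i\vartheta})|n\rangle$ we have
\begin{equation}
\hat S^\dag(2x)\hat S=\mu_-\hat a+\mu_-^*\hat a^\dag,\qquad
\hat S^\dag\partial\hat S=\mu_+\hat a-\mu_+^*\hat a^\dag,\qquad
\mu_\pm=\cosh r\pm e^{-i\vartheta}\sinh r .
\end{equation}
Put $s=|\mu_-|$. Applying at most six such operators to $|n\rangle$ shows that (\ref{scales}) holds with an absolute constant $M$ and
\begin{equation}\label{xieta}
\xi=\max\big(1,s\sqrt{n+1}\big),\qquad \eta=\max\big(1,|\mu_+|\sqrt{n+1}\big).
\end{equation}
Since a rotation changes $|n\rangle$ only by a phase, we also obtain
\begin{equation}\label{rhon}
\rho(x)=\frac2s\,\psi_n(2x/s)^2,\qquad
\psi_n(z)=\frac{\mathrm{He}_n(z)\,e^{-z^2/4}}{(n!\sqrt{2\pi})^{1/2}},
\end{equation}
where $\mathrm{He}_n$ is the monic Hermite polynomial for the weight $e^{-z^2/2}$.

\section{Photon distribution}

It is well known that photon counting after a large displacement approaches a quadrature measurement. We need a quantitative version that includes the first correction. That correction is a cubic phase, of the kind met in highly squeezed states and in displaced photon counting \cite{cubic}. Define
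\begin{equation}\label{gdef}
g=\hat U_bf,\qquad \hat U_b=\exp\Big(\frac{\partial^3+6\partial}{24b}\Big),\qquad \rho_b=|g|^2 .
\end{equation}
The operator $\hat U_b$ is unitary, commutes with $\partial$, and satisfies $\hat U_b^\dag x\hat U_b=x-(\partial^2+2)/(8b)$. Hence (\ref{scales}) gives
\begin{equation}\label{gbounds}
\|x^j\partial^lg\|\le C\xi_b^{\,j}\eta^l\quad(2j+l\le6),\qquad \xi_b=\xi+\eta^2/b .
\end{equation}

Choose once and for all a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $(-\frac12,\frac12)$. Write $u=b+x$, and set
\begin{equation}
h(u)=\chi(x/b)g(x),\qquad F(\nu)=\frac{h(\sqrt\nu)}{(2\sqrt\nu)^{1/2}},\qquad |v_b\rangle=\sum_mF(m)|m\rangle .
\end{equation}
We show that
\begin{equation}\label{amp}
\big\|\hat D(b)|f\rangle-|v_b\rangle\big\|\le C\epsilon_2 .
\end{equation}
The argument is Cook's method for wave operators \cite{C57}, with $b$ playing the role of time. The exact state solves $\partial_b|\Psi\rangle=(\hat a^\dag-\hat a)|\Psi\rangle$. We check that $|v_b\rangle$ nearly solves this equation and agrees with the exact state at $b=\infty$.

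We shall use repeatedly the sampling inequality
\begin{equation}\label{samp}
\sum_{b/2\le\sqrt m\le3b/2}\frac{|A(\sqrt m-b)|^2}{2\sqrt m}\le C\big(\|A\|^2+b^{-2}\|A'\|^2\big).
\end{equation}
It follows by summing the bound $\ell\sup|A|^2\le2\int|A|^2+2\ell^2\int|A'|^2$, valid on an interval of length $\ell$, over the intervals $\sqrt m\le u\le\sqrt{m+1}$. Their lengths are comparable to $1/b$.

Differentiation of $F$ in $\nu$ acts on $h$ as the operator $T=(2u)^{-1}[\partial_u-(2u)^{-1}]$, and $u$ is comparable to $b$ on the support of $h$. By (\ref{gbounds}) and (\ref{samp}), the sequence $F^{(l)}(m)$ has $\ell^2$ norm $O(\eta^l/b^l)$ for $l\le4$. Also, $F^{(5)}$ has $L^2(d\nu)$ norm $O(\eta^5/b^5)$. Taylor's formula gives
\begin{align}
\langle m|\hat a^\dag-\hat a|v_b\rangle&=\sqrt m\,F(m-1)-\sqrt{m+1}\,F(m+1)\nonumber\\
&=-(\sqrt{m+1}-\sqrt m)\Big(F+\frac{F''}2+\frac{F^{(4)}}{24}\Big)-(\sqrt{m+1}+\sqrt m)\Big(F'+\frac{F'''}6\Big)
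+O\Big(b\int_{m-1}^{m+1}|F^{(5)}|\Big).
\end{align}
Insert $u=\sqrt m$ and $\sqrt{m+1}=u+1/(2u)+O(u^{-3})$. Up to a sequence of $\ell^2$ norm $O(\eta^2/b^3+\eta^5/b^4)$, the right side is
\begin{equation*}
-\frac F{2u}-2uF'-\frac{F'}{2u}-\frac u3F''' .
\end{equation*}
Now $2uTh=h'-h/(2u)$ and $T^3h=h'''/(8u^3)+O(b^{-4}(|h|+|h'|+|h''|))$. To the same accuracy, therefore,
\begin{equation}\label{gen}
\langle m|\hat a^\dag-\hat a|v_b\rangle\simeq-(2u)^{-1/2}\Big(h'+\frac{h'''+6h'}{24u^2}\Big).
\end{equation}
On the other hand, (\ref{gdef}) gives $\partial_bg=-(g'''+6g')/(24b^2)$ at fixed $x$. Thus, at fixed $u$,
\begin{equation}
\partial_bh+h'+\frac{h'''+6h'}{24u^2}
=-\frac x{b^2}\chi'(x/b)\,g+\frac{\chi(x/b)}{24}\Big(\frac1{u^2}-\frac1{b^2}\Big)(g'''+6g')
+O\Big(\frac{|g|+|g'|+|g''|}{b^3}\Big).
\end{equation}
The first term vanishes unless $|x|\ge b/4$, so it is $O(x^2|g|/b^3)$. The second is $O(|x|(|g'|+|g'''|)/b^3)$. Using (\ref{gbounds}), (\ref{samp}) and (\ref{gen}), we find
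\begin{equation}\label{resid}
\Big\|\frac d{db}\hat D(-b)|v_b\rangle\Big\|=\big\|(\partial_b-\hat a^\dag+\hat a)|v_b\rangle\big\|
\le C\Big(\frac{\xi^2+\xi\eta^3}{b^3}+\frac{\eta^5}{b^4}\Big).
\end{equation}
Integration from $b$ to $\infty$ shows that $\hat D(-b)|v_b\rangle$ lies within $C\epsilon_2$ of a limit vector $|f_\infty\rangle$.

It remains to identify the limit. Let $|x_0\rangle$ be a coherent state of real amplitude $x_0$, so that $\langle x_0|\hat D(-b)|v_b\rangle=\langle b+x_0|v_b\rangle$. By Stirling's formula, as $b\to\infty$,
\begin{equation}
\langle b+x_0|m\rangle=(2\sqrt m)^{-1/2}(2/\pi)^{1/4}e^{-(\sqrt m-b-x_0)^2}[1+o(1)]
\end{equation}
uniformly for $|\sqrt m-b|\le R$. Moreover $g\to f$ uniformly. These values of $m$ thus contribute a convergent Riemann sum to $\langle b+x_0|v_b\rangle$. The remaining values contribute $O(1/R)$ for large $R$, by the Cauchy-Schwarz inequality and Chebyshev's inequality for the Poisson distribution. Letting $b\to\infty$ and then $R\to\infty$ gives
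\begin{equation*}
\langle x_0|f_\infty\rangle=(2/\pi)^{1/4}\int e^{-(x-x_0)^2}f(x)\,dx=\langle x_0|f\rangle .
\end{equation*}
The coherent states of real amplitude span a dense subspace. Hence $f_\infty=f$, and (\ref{amp}) is proved.

Since $\|v_b\|\le C$ by (\ref{samp}), the photon distribution $p_m=|\langle m|\hat D(b)|f\rangle|^2$ obeys
\begin{equation}\label{l1}
\sum_m\big|p_m-H_{\rho_b}(m)\big|\le C\epsilon_2,\qquad
\sum_m\big|p_m-H_\rho(m)\big|\le C\epsilon_1,
\end{equation}
where for any function $A$ we write
\begin{equation}
H_A(\nu)=\frac{\chi(\sqrt\nu/b-1)^2\,A(\sqrt\nu-b)}{2\sqrt\nu}.
\end{equation}
The second bound in (\ref{l1}) follows from the first, from (\ref{samp}), and from $\|\partial^l(g-f)\|\le C\eta^{3+l}/b$ for $l=0,1$.

\section{Jaynes-Cummings model}

At resonance the interaction is $\hat H_I=-i\hbar\lambda(\hat\sigma_+\hat a-\hat a^\dag\hat\sigma_-)$. An atom that starts in its ground state is found there at time $t\ge0$ with probability
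\begin{equation}\label{P}
P(t)=\tfrac12+\tfrac12\,\mathrm{Re}\,Z(\tau),\qquad Z(\tau)=\sum_mp_me^{2i\tau\sqrt m},\qquad\tau=\lambda t .
\end{equation}
For a Schwartz function $A$ define
\begin{equation}
\mathcal S[A]=\sum_mH_A(m)e^{2i\tau\sqrt m},\qquad
\mathcal R[A]=\sum_{0\le k\le\tau/b}\int_{-\infty}^\infty A(u-b)\,e^{i\Phi_k(u)}du,\qquad
\Phi_k=2\tau u-2\pi ku^2 .
\end{equation}
The term $k=0$ of $\mathcal R$ is the collapse, and the term $k\ge1$ is the $k$th revival. The use of Poisson summation to separate them is due to Ref.~\cite{FS93}. For the coherent state, the use of $\sqrt m$ as the variable is also familiar from the strong-field literature \cite{KC09}. What we need is a remainder that does not grow with time:
\begin{equation}\label{resum}
\sup_{\tau\ge0}\big|\mathcal S[A]-\mathcal R[A]\big|\le\frac C{b^2}\int(1+x^2)\big(|A|+|A'|+|A''|\big)dx .
\end{equation}

To prove it, split $A=A_1+A_2$ with $A_1=\chi(x/b)^2A$. Poisson summation and the substitution $\nu=u^2$ give
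\begin{equation*}
\mathcal S[A]=\sum_{k\in\mathbb Z}\int A_1(u-b)e^{i\Phi_k}du .
\end{equation*}
Suppose $k<0$ or $k>\tau/b$. On the support of $A_1$ we have $u\ge b/2$, so $|\Phi_k'|\ge4|k|b$ and $|\Phi_k''/\Phi_k'|\le\pi/b$. Two integrations by parts bound the $k$th integral by $C(kb)^{-2}\int(|A|+|A'|+|A''|)$. Summing over these $k$, we see that $\mathcal S[A]-\mathcal R[A_1]$ obeys the bound in (\ref{resum}).

The function $A_2$ vanishes for $|x|<b/4$. It therefore suffices to show, with $B(u)=A_2(u-b)$, that
\begin{equation}\label{Rbound}
|\mathcal R[A_2]|\le C\int\big(|B|+|B'|+|B''|\big)du .
\end{equation}
Let $K=\lfloor\tau/b\rfloor$. On the interval $u^2\le\frac12$, the term $k=0$ is at most $\int|B|$. For $1\le k\le K$ we have $\Phi_k'\ge\tau$ and $|\Phi_k''|\le2\tau$ there, because $b\ge10$. One integration by parts bounds each of these $K$ terms by $C\tau^{-1}\sup(|B|+|B'|)$, so their sum is within (\ref{Rbound}).

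The rest of the line is covered by the intervals $I=\{\pm u>0:|u^2-m|\le\frac12\}$ with $m\ge1$. Each has length $|I|\le1$ comparable to $m^{-1/2}$. On $I$ put $u_m=\pm\sqrt m$ and $y=u-u_m$. Summing the geometric series gives
\begin{equation}
\sum_{k=0}^Ke^{i\Phi_k}=\frac{e^{i\Phi_0}-e^{i\Phi_{K+1}}}{1-e^{-2\pi iu^2}}
=\frac{e^{i\Phi_0}-e^{i\Phi_{K+1}}}{4\pi iu_m\,y}+O(1).
\end{equation}
The phases are real polynomials in $y$ of degree at most two. For all real $c_1,c_2$ and all $R>0$,
\begin{equation}\label{SW}
\Big|\,\mathrm{p.v.}\!\int_{-R}^Re^{i(c_1y+c_2y^2)}\frac{dy}y\Big|=2\Big|\int_0^Re^{ic_2y^2}\frac{\sin c_1y}y\,dy\Big|\le C .
\end{equation}
This is the quadratic case of an estimate of Stein and Wainger \cite{SW70}. For $y\le|c_2|^{-1/2}$, one replaces $e^{ic_2y^2}$ by $1$ at a bounded cost and is left with a sine integral. For larger $y$, one uses van der Corput's lemma \cite{S93}, by which a quadratic phase $\Phi$ satisfies
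\begin{equation}\label{vdc}
\Big|\int e^{i\Phi}A\,dy\Big|\le C|\Phi''|^{-1/2}\Big(\sup|A|+\int|A'|\Big)
\end{equation}
on any interval.

The two parts into which $u_m$ divides $I$ have lengths within a factor $2$ of each other. So (\ref{SW}) remains true with $I$ as the domain of integration. Writing $B(u)=B(u_m)+O(|y|\sup_I|B'|)$, we conclude that $I$ contributes at most
\begin{equation*}
C|I|\sup_I\big(|B|+|B'|\big)\le C\int_I\big(|B|+|B'|+|B''|\big)du .
\end{equation*}
Summation over $I$ proves (\ref{Rbound}), and hence (\ref{resum}).

The integral in (\ref{resum}) is $O(\xi_b^2\eta^2)$ for $A=\rho_b$ and $O(\xi^2\eta^2)$ for $A=\rho$. Also $\xi_b^2\eta^2/b^2\le2\epsilon_2$. Combining (\ref{l1}) with (\ref{resum}), we obtain our first main result. \emph{For every state satisfying (\ref{scales}), and every $b\ge\max(10,\xi,\eta)$,}
\begin{align}
\sup_{\tau\ge0}\big|Z(\tau)-\mathcal R[\rho_b]\big|&\le C\epsilon_2,\label{main2}\\
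\sup_{\tau\ge0}\big|Z(\tau)-\mathcal R[\rho]\big|&\le C\epsilon_1 .\label{main1}
\end{align}
For a fixed state the errors are $O(b^{-2})$ and $O(b^{-1})$, respectively. The revivals need not be separated, and any number of them may overlap.

\section{Collapse and revival}

For the distribution (\ref{rhon}), the substitution $x=sz/2$ turns (\ref{main1}) into
\begin{equation}\label{closed}
P_n(t)=\frac12+\frac12\,\mathrm{Re}\sum_{0\le k\le\tau/b}e^{i(2b\tau-2\pi kb^2)}\,E_n\big(s(\tau-2\pi kb),\,\pi ks^2\big)+O(\epsilon_1),
\end{equation}
where $E_n(\sigma,\kappa)=\int\psi_n(z)^2e^{i\sigma z-i\kappa z^2/2}dz$. Here $\xi$ and $\eta$ are given by (\ref{xieta}), and the implied constant is absolute.

To evaluate $E_n$ we use Mehler's formula, which for $|w|<1$ reads
\begin{equation}\label{mehler}
\sum_nw^n\psi_n(z+y)\psi_n(z-y)=\frac1{\sqrt{2\pi(1-w^2)}}\exp\Big(-\frac{1-w}{1+w}\,\frac{z^2}2-\frac{1+w}{1-w}\,\frac{y^2}2\Big).
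\end{equation}
Set $y=0$, $q=1+i\kappa$ and $\tilde w=wq^*/q$. A Gaussian integration gives
\begin{equation}\label{genE}
\sum_nw^nE_n=\frac{q^{-1/2}e^{-\sigma^2/2q}}{\sqrt{(1-w)(1-\tilde w)}}\exp\Big(-\frac{\sigma^2}{|q|^2}\,\frac{\tilde w}{1-\tilde w}\Big).
\end{equation}
The Laguerre polynomials satisfy $\sum_jw^jL_j^{(-1/2)}(y)=(1-w)^{-1/2}e^{-yw/(1-w)}$, and so
\begin{equation}\label{En}
E_n(\sigma,\kappa)=q^{-1/2}e^{-\sigma^2/2q}\sum_{j=0}^nC_{n-j}\Big(\frac{q^*}q\Big)^jL_j^{(-1/2)}\Big(\frac{\sigma^2}{|q|^2}\Big),\qquad C_j=4^{-j}\binom{2j}j .
\end{equation}
At $\sigma=0$, Eq.~(\ref{genE}) reduces to $(q-2w+q^*w^2)^{-1/2}$, which generates the Legendre polynomials $\mathcal P_n$. The amplitude at the center of a revival is therefore
\begin{equation}\label{leg}
|E_n(0,\kappa)|=(1+\kappa^2)^{-1/4}\,\big|\mathcal P_n\big((1+\kappa^2)^{-1/2}\big)\big| .
\end{equation}

\subsection{$n$-photon coherent initial states}

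For $r=0$ we have $b=|\alpha|$, $s=1$ and $\kappa=\pi k$. The error in (\ref{closed}) is at most $C(n+1)^{3/2}/|\alpha|$. The refined formula (\ref{main2}) has error at most $C(n+1)^2/|\alpha|^2$, so it remains accurate for all $n=o(|\alpha|)$.

Two known approximations are special terms of (\ref{closed}). For $n=0$, the $k$th term has the envelope of Refs.~\cite{ENS80,P24},
\begin{equation*}
(1+\pi^2k^2)^{-1/4}\exp\Big(-\frac{(\tau-2\pi kb)^2}{2(1+\pi^2k^2)}\Big).
\end{equation*}
For $k=0$, Eq.~(\ref{genE}) gives $E_n(\tau,0)=e^{-\tau^2/2}L_n(\tau^2)$, the collapse envelope of Ref.~\cite{CMAT26}.

For $n\ge1$ and $k\ge1$, Eq.~(\ref{En}) corrects the leading stationary-phase rule that a revival is a rescaled copy of the photon distribution \cite{FS93}. That rule needs weights that vary slowly across the stationary region, which here means $\kappa\gg1$. For $n=1$ it would put a node at the center of every revival. By (\ref{leg}), the true limiting amplitude there is $(1+\pi^2k^2)^{-3/4}$.

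\subsection{$n$-photon squeezed coherent initial states}

For fixed $r$ and $\vartheta$, Eq.~(\ref{closed}) shows that the squeezing enters at leading order only through $s$. It rescales the time within each revival by $s$ and the dispersion parameter $\kappa$ by $s^2$.

Optimal number squeezing is different, because $r$ then grows with $b$. With $\varphi=2\arg\alpha$ we have $\vartheta=0$, $s=e^{-r}$ and $b=|\alpha|e^{-r}$. The optimization in Eq.~(34) of Ref.~\cite{A22} gives $|\alpha|^2\sim\frac{21}{40}e^{8r}$, so that
\begin{equation}
\gamma=e^{3r}/b
\end{equation}
tends to $\sqrt{40/21}$. We therefore fix $n$ and let $b\to\infty$ with $\vartheta=0$ and with $\gamma$ in a fixed compact subset of $(0,\infty)$. Then $\xi=1$ and $\eta$ is of order $b^{1/3}$. Thus $\epsilon_1$ does not tend to zero, but $\epsilon_2=O(1/b)$, and (\ref{main2}) is still accurate at all times.

In this regime $f(x)=(2/s)^{1/2}\psi_n(2x/s)$. By (\ref{gdef}), $\rho_b$ is the distribution of $x=sz/2-1/(4b)$ when $z$ has the density
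\begin{equation}\label{Wn}
W_n(z)=\big|e^{\gamma\partial_z^3/3}\psi_n(z)\big|^2 .
\end{equation}
This density has mean $\gamma(2n+1)/4$. The unitary Fourier transform of $\psi_n$ is $(-i)^n\sqrt2\,\psi_n(2p)$, and $e^{\gamma\partial_z^3/3}$ multiplies it by $e^{-i\gamma p^3/3}$. Parseval's formula then gives
\begin{equation}
G_n(\sigma)\equiv\int W_n(z)e^{i\sigma z}dz=e^{i\gamma\sigma^3/12}\int\psi_n(y+\sigma)\psi_n(y-\sigma)\,e^{i\gamma\sigma y^2/4}dy .
\end{equation}
Put $Q=1-i\gamma\sigma/2$. By (\ref{mehler}), the generating function of the last integral is
\begin{equation*}
[(1-w)(Q-Q^*w)]^{-1/2}\exp\Big(-\frac{\sigma^2}2-\frac{\sigma^2w}{1-w}\Big),
\end{equation*}
and so
\begin{equation}\label{Gn}
G_n(\sigma)=Q^{-1/2}e^{i\gamma\sigma^3/12-\sigma^2/2}\sum_{j=0}^nC_j\Big(\frac{Q^*}Q\Big)^jL_{n-j}^{(-1/2)}(\sigma^2).
\end{equation}

Now let $\tau\le Kb$ with $K$ fixed, and put $\sigma_k=s(\tau-2\pi kb)$. In $\mathcal R[\rho_b]$, replacing $e^{-2\pi ikx^2}$ by $1$ costs $O(s^2)=O(b^{-2/3})$. The shift $-1/(4b)$ of $x$ multiplies $G_n(\sigma_k)$ by $e^{-i\sigma_k/(2sb)}$. Dropping this factor also costs $O(b^{-2/3})$, since $\sigma G_n(\sigma)$ is bounded. Hence
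\begin{equation}\label{opt}
P_n(t)=\frac12+\frac12\,\mathrm{Re}\sum_{0\le k\le\tau/b}e^{i(2b\tau-2\pi kb^2)}\,G_n(\sigma_k)+O(b^{-2/3})\qquad(0\le\tau\le Kb).
\end{equation}
Because $G_n(0)=1$, each of these revivals is asymptotically complete, for every $n$. All of them repeat the same envelope, which depends on $n$ through (\ref{Gn}).

\subsection{Effect of the extra photons over all times}

We first show that, for any real Schwartz function $A$,
\begin{equation}\label{kron}
\Big|\sup_{\tau\ge0}\big|\mathrm{Re}\,\mathcal S[A]\big|-\int|A|\,dx\Big|
\le\frac Cb\Big(\sup_xx^4|A|+\int\big[(1+|x|)|A|+|A'|\big]dx\Big).
\end{equation}
The incommensurability of the Rabi frequencies is a known source of quasiperiodicity in the JCM \cite{AB12}. The point here is that the rationally dependent frequencies carry only a weight $O(1/b)$.

The sum $\sum_m|H_A(m)|$ differs from $\int|H_A|d\nu=\int\chi(x/b)^2|A|dx$ by at most the total variation of $H_A$, which is $O(b^{-1}\int(|A|+|A'|))$. Removing the cutoff costs $O(b^{-1}\int|xA|)$. It is clear that $|\mathcal S[A]|\le\sum_m|H_A(m)|$, and it remains to see that this bound is nearly attained.

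Write each $m\ge1$ as $j^2d$ with $d$ squarefree. For each $d$, select one $j\ge1$ that minimizes $|j\sqrt d-b|$, and let $\mathcal G$ be the set of integers $j^2d$ so selected. The square roots of distinct squarefree integers are linearly independent over the rationals \cite{B40}. By Kronecker's theorem \cite{HW}, the phases $2\tau\sqrt m$ for any finite set of $m\in\mathcal G$ therefore come simultaneously as close as we please to prescribed values modulo $2\pi$, at some $\tau\ge0$. We choose these values so that $\cos(2\tau\sqrt m)$ approaches the sign of $H_A(m)$. This gives
\begin{equation}
\sup_{\tau\ge0}\mathrm{Re}\,\mathcal S[A]\ge\sum_m|H_A(m)|-2\sum_{m\notin\mathcal G}|H_A(m)| .
\end{equation}
For each $d$, the unselected points $j\sqrt d$ lie at least $\sqrt d/2$ from $b$ and at least $\sqrt d$ from one another. Hence
\begin{equation}
\sum_{m\notin\mathcal G}|H_A(m)|\le\frac{\sup x^4|A|}b\sum_{d\ge1}\sum_{l\ge1}\frac2{(l-\frac12)^4d^2}\le\frac Cb\sup x^4|A| ,
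\end{equation}
which proves (\ref{kron}).

Take two states $f$ and $\tilde f$ that satisfy (\ref{scales}) with the same $M,\xi,\eta$, and displace both by $b$. Apply (\ref{kron}) to $A=\rho_b-\tilde\rho_b$. By (\ref{gbounds}), $\sup x^4|g|^2\le2\|x^2g\|\,\|(x^2g)'\|\le C\xi_b^4\eta$, and the integral on the right of (\ref{kron}) is $O(\xi_b+\eta)$. Together with (\ref{l1}), this yields
\begin{equation}\label{tvgen}
\sup_{t\ge0}|P(t)-\tilde P(t)|=\frac12\int|\rho_b-\tilde\rho_b|\,dx+O\Big(\epsilon_2+\frac{\xi_b^4\eta}b\Big).
\end{equation}
For fixed states, $\int|\rho_b-\rho|\le2\|g-f\|=O(1/b)$. Our second main result follows. \emph{For any two fixed states,}
\begin{equation}\label{tv}
\sup_{t\ge0}|P(t)-\tilde P(t)|=\frac12\int|\rho-\tilde\rho|\,dx+O(1/b).
\end{equation}
The right side is, to leading order, the total variation distance between the quadrature distributions. By (\ref{l1}), it is also the limiting distance between the photon distributions. One reading of the atom at a suitable time thus discriminates the two fields asymptotically as well as an ideal photon counter.

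For the $n$-photon and zero-photon states with the same fixed squeezing, the limit in (\ref{tv}) is
\begin{equation}
d_n=\frac12\int|\psi_n^2-\psi_0^2|\,dz ,
\end{equation}
which does not depend on $r$ or $\vartheta$. For $n=1,2,3$, the set where $\psi_n^2<\psi_0^2$ is an interval $|z|<z_n$, with $z_1=1$, $z_2^2=1+\sqrt2$ and $z_3^3-3z_3=\sqrt6$. The identity $\psi_{j-1}^2-\psi_j^2=(\mathrm{He}_j\mathrm{He}_{j-1}\psi_0^2)'/j!$ then gives
\begin{equation}
d_n=2\psi_0(z_n)^2\sum_{j=1}^n\frac{\mathrm{He}_j(z_n)\mathrm{He}_{j-1}(z_n)}{j!}\qquad(n=1,2,3),
\end{equation}
that is,
\begin{equation}
d_1=\sqrt{\frac2{\pi e}}\approx0.48,\qquad d_2\approx0.63,\qquad d_3\approx0.65 .
\end{equation}
Under optimal squeezing, (\ref{tvgen}) gives instead $\frac12\int|W_n-W_0|dz+O(b^{-2/3})$. The integral is positive for $n\ge1$, because the two densities have different means.

The effect seen in Ref.~\cite{A22} therefore persists at arbitrarily large photon number. Its cause is the shape of the quadrature distribution, not the small change in the mean photon number. Indeed, the trace distance between $\hat D(b)|f\rangle$ and $\hat D(b')|f\rangle$ is at most $|b-b'|\,\|f'\|$. Two coherent states with $b^2$ and $b^2+3$ photons thus give signals that never differ by more than $3/(2b)$. For the same reason, adjusting $b$ to equalize the mean photon numbers of the $n$-photon and zero-photon states leaves the limit $d_n$ unchanged.

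Equation (\ref{kron}) also gives the exact size of the error in (\ref{main1}) and (\ref{closed}). For fixed $f$, Eqs.~(\ref{l1}) and (\ref{resum}) show that $Z-\mathcal R[\rho]=\mathcal S[\rho_b-\rho]+O(b^{-2})$. Expanding (\ref{gdef}) gives $\rho_b-\rho=\mathrm{Re}[f^*(f'''+6f')]/(12b)+O(b^{-2})$ in every Schwartz seminorm. Hence
\begin{equation}
\sup_{t\ge0}\Big|P(t)-\tfrac12-\tfrac12\mathrm{Re}\,\mathcal R[\rho]\Big|=\frac1{24b}\int\big|\mathrm{Re}[f^*(f'''+6f')]\big|\,dx+O(b^{-2}).
\end{equation}
For an $n$-photon coherent state, $f^*(f'''+6f')\sim-8x^3\rho$ at large $x$. The integral is then positive, and the order $1/b$ cannot be improved. For $n=0$ the leading term equals $1/(6\sqrt{2\pi}\,b)$.

\subsection{Effect of the extra photons on polynomial times}

The times supplied by Kronecker's theorem turn out to be very long. Fix $f$ and a number $N>1$. We first show that there is $\delta=\delta(N)>0$ such that
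\begin{equation}\label{decay}
|Z(\tau)|\le C\big[(b/\tau)^{1/2}+b^{-\delta}\big]\qquad(b\le\tau\le b^N).
\end{equation}
In particular, the fractional revivals and superstructures of the JCM \cite{frac} have vanishing amplitude as $b\to\infty$ throughout any such window with $\tau/b\to\infty$.

We use van der Corput's derivative tests (Ref.~\cite{T86}, Theorems 5.9 and 5.13). Let $j\ge2$, $J=2^{j-1}$ and $e_j=1/(2J-2)$. If a real smooth function $\theta$ obeys $\Lambda\le|\theta^{(j)}|\le C\Lambda$ on an interval of length $L\ge1$, then the sum over the integers in that interval satisfies
\begin{equation}
\sum_me^{2\pi i\theta(m)}=O\big(L\Lambda^{e_j}+L^{1-2/J}\Lambda^{-e_j}\big).
\end{equation}
By (\ref{l1}), $Z=\mathcal S[\rho]+O(1/b)$. Divide $b/2\le\sqrt m\le3b/2$ into blocks of unit length in $\sqrt m$. On each block, $L=O(b)$, and $\theta(\nu)=\tau\sqrt\nu/\pi$ satisfies the hypothesis with $\Lambda$ comparable to $\tau b^{1-2j}$. The supremum and the variation of $H_\rho$ on a block are $O(b^{-1}\int_{\rm block}(\rho+|\rho'|)dx)$. Partial summation on each block, followed by a sum over the blocks, gives
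\begin{equation}
|Z(\tau)|\le C\big[\Lambda^{e_j}+(b^{4-4/J}\Lambda)^{-e_j}+b^{-1}\big],\qquad\Lambda=\tau b^{1-2j}.
\end{equation}
For $b\le\tau\le b^{5/2}$ take $j=2$, which gives $C[b^{-1/4}+(b/\tau)^{1/2}]$. For $j\ge3$ and $b^{2j-7/2}\le\tau\le b^{2j-3/2}$, we have $b^{-5/2}\le\Lambda\le b^{-1/2}$ and $4-4/J\ge3$, which gives $Cb^{-e_j/2}$. Finitely many of these ranges cover $[b,b^N]$, and (\ref{decay}) follows.

For two fixed states define
\begin{equation}
\Delta_k(\sigma)=\int(\rho-\tilde\rho)\,e^{2i\sigma x-2\pi ikx^2}dx .
\end{equation}
Each $\Delta_k$ is a Schwartz function, and $\sup|\Delta_k|=O(k^{-1/2})$ by (\ref{vdc}). So $|\Delta_k(\sigma)|$ attains a maximum over $k\ge0$ and real $\sigma$. Our third main result is that, \emph{for every $N>1$,}
\begin{equation}\label{poly}
\lim_{b\to\infty}\ \sup_{0\le\lambda t\le b^N}|P(t)-\tilde P(t)|=\frac12\max_{k\ge0,\,\sigma}|\Delta_k(\sigma)| ,
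\end{equation}
\emph{and that this is strictly smaller than the limit in (\ref{tv}) unless $\rho=\tilde\rho$.}

To prove it, fix an integer $K\ge1$. For $0\le k\le K$ and $|\tau-2\pi kb|\le\pi b$, Eq.~(\ref{main1}) gives
\begin{equation*}
P-\tilde P=\tfrac12\mathrm{Re}\big[e^{i(2b\tau-2\pi kb^2)}\Delta_k(\tau-2\pi kb)\big]+o(1)
\end{equation*}
uniformly. Indeed, the other terms are bounded in number and are evaluated at arguments of size at least $\pi b$. The exponential has period $\pi/b$, while $\Delta_k$ is Lipschitz and independent of $b$. The supremum over this range thus tends to $\frac12\max|\Delta_k|$. For $k=0$ only $\sigma\ge0$ occurs, but $|\Delta_0|$ is even. On the remaining range $(2K+1)\pi b\le\tau\le b^N$, Eq.~(\ref{decay}) gives $|P-\tilde P|\le CK^{-1/2}+o(1)$. Letting $b\to\infty$ and then $K\to\infty$ proves (\ref{poly}).

If $\rho\ne\tilde\rho$, the equality $|\Delta_k(\sigma)|=\int|\rho-\tilde\rho|$ would require $e^{2i\sigma x-2\pi ikx^2}$ to be constant on an interval where $\rho>\tilde\rho$. This forces $k=\sigma=0$, but $\Delta_0(0)=0$. The inequality is therefore strict.

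For the $n$-photon and zero-photon states, $\Delta_k(\sigma)=E_n(s\sigma,\pi ks^2)-E_0(s\sigma,\pi ks^2)$. When $n=1$ the maximum can be found exactly. From (\ref{En}), $E_1=(1/q-\sigma^2/q^2)E_0$. With $c=|q|^{-2}\in(0,1]$ and $y=c\sigma^2$, this gives
\begin{equation}
|E_1(\sigma,\kappa)-E_0(\sigma,\kappa)|^2=\sqrt c\,e^{-y}\big[y^2+(1-c)(1-2y)\big].
\end{equation}
For $y\ge\frac12$ the right side is at most $y^2e^{-y}\le4/e^2$, with equality at $c=1$, $y=2$. For $y\le\frac12$ it is at most $\frac14e^{-1/2}+2/(3\sqrt3)<0.537<4/e^2$. Thus for one extra photon the limit in (\ref{poly}) is exactly $1/e\approx0.37$, for every fixed squeezing. It is reached during the collapse, near $\lambda t=\sqrt2/s$. The larger value $\sqrt{2/(\pi e)}\approx0.48$ is approached only at times that exceed every power of $b$.

\section{Summary and conclusion}

The collapse and all the revivals of an $n$-photon squeezed coherent state are given by Eqs.~(\ref{closed}) and (\ref{En}), with an error bounded uniformly in time and explicit in its dependence on $n$, the squeezing and the displacement. Adding a cubic phase improves the error from $O(1/b)$ to $O(1/b^2)$ for fixed states, and extends the theory to optimal number squeezing. The sensitivity to a few extra photons, observed graphically in Ref.~\cite{A22}, does not fade at large photon number. Its limiting size is given by Eq.~(\ref{tv}) over all times and by Eq.~(\ref{poly}) on polynomial times.

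We have treated only the resonant, lossless model. We have not computed the constants $C$ in the error bounds, so these do not give numerical tolerances at a particular value such as $|\alpha|=10$. We also have no upper bound on the time needed to approach the value in Eq.~(\ref{tv}).

\begin{thebibliography}{99}

\bibitem{JC63} E. T. Jaynes and F. W. Cummings, Proc. IEEE \textbf{51}, 89 (1963).

\bibitem{ENS80} J. H. Eberly, N. B. Narozhny, and J. J. Sanchez-Mondragon, Phys. Rev. Lett. \textbf{44}, 1323 (1980); N. B. Narozhny, J. J. Sanchez-Mondragon, and J. H. Eberly, Phys. Rev. A \textbf{23}, 236 (1981).

\bibitem{AGS19} F. Assemat \emph{et al.}, Phys. Rev. Lett. \textbf{123}, 143605 (2019).

\bibitem{A22} M. Alexanian, \emph{Collapse and revival of n-photon coherent states and n-photon squeezed coherent states}, arXiv preprint (April 2022).

\bibitem{KOK} M. S. Kim, F. A. M. de Oliveira, and P. L. Knight, Phys. Rev. A \textbf{40}, 2494 (1989); F. A. M. de Oliveira, M. S. Kim, P. L. Knight, and V. Bu\v{z}ek, Phys. Rev. A \textbf{41}, 2645 (1990).

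\bibitem{N97} M. M. Nieto, Phys. Lett. A \textbf{229}, 135 (1997).

\bibitem{P24} S. I. Pavlik, Phys. Scr. \textbf{99}, 015113 (2024).

\bibitem{KK} E. A. Karatsuba, Numer. Algorithms \textbf{45}, 127 (2007); A. A. Karatsuba and E. A. Karatsuba, J. Phys. A \textbf{42}, 195304 (2009); E. A. Karatsuba, Comput. Math. Math. Phys. \textbf{57}, 1822 (2017).

\bibitem{FS93} M. Fleischhauer and W. P. Schleich, Phys. Rev. A \textbf{47}, 4258 (1993).

\bibitem{PJ16} H. Pimenta and D. F. V. James, arXiv:1608.06653.

\bibitem{SRVC89} M. V. Satyanarayana, P. Rice, R. Vyas, and H. J. Carmichael, J. Opt. Soc. Am. B \textbf{6}, 228 (1989).

\bibitem{EO09} F. A. A. El-Orany and A.-S. Obada, arXiv:0908.2714.

\bibitem{CMAT26} H. F. A. Coleman, R. A. Morrison, A. D. Armour, and E. K. Twyeffort, arXiv:2604.09314.

\bibitem{cubic} W. Schleich and J. A. Wheeler, Nature \textbf{326}, 574 (1987); D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A \textbf{64}, 012310 (2001).

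\bibitem{C57} J. M. Cook, J. Math. and Phys. \textbf{36}, 82 (1957).

\bibitem{KC09} A. B. Klimov and S. M. Chumakov, \emph{A Group-Theoretical Approach to Quantum Optics} (Wiley-VCH, Weinheim, 2009).

\bibitem{SW70} E. M. Stein and S. Wainger, Studia Math. \textbf{35}, 101 (1970).

\bibitem{S93} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, Princeton, 1993), Chap.~VIII.

\bibitem{AB12} H. Azuma and M. Ban, arXiv:1205.4308.

\bibitem{B40} A. S. Besicovitch, J. London Math. Soc. \textbf{15}, 3 (1940).

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed. (Oxford University Press, Oxford, 1979), Chap.~XXIII.

\bibitem{frac} I. Sh. Averbukh, Phys. Rev. A \textbf{46}, R2205 (1992); P. F. G\'ora and C. Jedrzejek, Phys. Rev. A \textbf{48}, 3291 (1993).

\bibitem{T86} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed. (Oxford University Press, Oxford, 1986).

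\end{thebibliography}

\end{document}
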